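\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mb}[1]{\mathbb{#1}}

\begin{document}

\title{Flip cycles in plabic graphs, one vertex at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The reduced plabic graphs with a fixed strand permutation are the vertices of a connected \emph{flip graph}, whose edges are Postnikov's local moves. Balitskiy and Wellman proved that cycles of length 4, 5, and 10 generate its fundamental group, and deduced a conjecture of Dylan Thurston on triple crossing diagrams. We give a short planar proof. We sort the plabic graphs by the three strands that meet next to a fixed boundary vertex. Each class is simply connected by induction, any two classes are joined by an essentially unique move, and any three are joined by a pentagon or a decagon. We also give a direct proof of the companion result for fine tilings of cyclic zonotopes.
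\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Many families of diagrams come with a local move, or \emph{flip}, which makes them the vertices of a \emph{flip graph}. Once this graph is known to be connected, one wants to know the relations among the flips. We say that a list of cycles \emph{generates} the fundamental group if gluing a 2-cell along each of them gives a simply connected complex.

For triangulations of a convex polygon, quadrilaterals and pentagons suffice~\cite{Sta}. One way to see this is to fix a side of the polygon and sort the triangulations by the apex of the triangle on that side. Each class is simply connected by induction. All the flips between two given classes are homotopic across quadrilaterals, and any three classes are visited by a common pentagon. The purpose of this paper is to show that the same argument works for plabic graphs.

Four families of diagrams will appear:
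\begin{itemize}
\item fine tilings of the cyclic zonotope $Z(n,d)$, with their flips (Section~\ref{zon});
\item reduced trivalent plabic graphs, with white, black, and square moves (Section~\ref{plabic});
\item reduced bipartite plabic graphs, with square moves only (Section~\ref{cycles});
\item minimal triple crossing diagrams, with $2\leftrightarrow2$ moves (Section~\ref{tcd}).
\end{itemize}
In the last three families the connectivity of the strands is fixed but arbitrary. We reprove the following theorem, with the same generating cycles as in the original.

\begin{theorem}[Balitskiy--Wellman {\cite[Theorem 1.1]{BW}}]\label{main}
Cycles of the following lengths generate the fundamental group of the flip graph:
\begin{enumerate}
\item $4$ and $2d+4$, for fine tilings of $Z(n,d)$;
\item $4$, $5$ (white or black), and $10$ (white or black), for reduced trivalent plabic graphs;
\item $4$ and $5$, for reduced bipartite plabic graphs;
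\item $4$, $5$, and $10$, for triple crossing diagrams.
\end{enumerate}
\end{theorem}

The precise statements are Theorem~\ref{zonthm}, Theorem~\ref{plabicthm}, Corollary~\ref{squarethm}, and Theorem~\ref{tcdthm}. The heart of the matter is the second part. Its proof in~\cite{BW} enlarges a plabic graph using the theorem of Oh, Postnikov, and Speyer on weak separation~\cite{OPS}, and realizes the result as a cross-section of a zonotopal tiling using Galashin's theorem~\cite{Gal}. A loop is then moved to the next cross-section and contracted there, and the contraction is lifted back cell by cell with the help of the associahedron. For the connectivities $i\mapsto i+k$ there is a second proof through zonotopal tilings in the appendix of~\cite{BW}, and Olarte and Santos~\cite{OlS} found the homotopy type of the whole poset of subdivisions.

Our proof of the second part uses no zonotopes, face labels, Grassmann necklaces, or associahedra, and it treats all connectivities alike. Its only inputs are planarity and Postnikov's theorem that the flip graph is connected. The closest earlier argument is that of Oh and Speyer~\cite{OhS}, who prove flip-connectedness by induction on the triangle next to a fixed edge of a plabic tiling, relying on~\cite{OPS}. We use the dual decomposition and carry it from connectedness to simple connectedness. The plan also resembles Tits's analysis of the relations among braid moves~\cite{Tits}, in which reduced words are sorted by an extreme letter. The step that makes it work here is Lemma~\ref{exist}, which brings any three possible apexes together.

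The third and fourth parts follow from the second by collapsing edges, as in~\cite{BW}; the fourth was conjectured by Dylan Thurston~\cite{Thu}. The first part is independent of the others. In~\cite{BW} it is deduced from the structure theorem for higher Bruhat orders~\cite{MS,Zie}. We avoid that theorem by deleting the last generator of the zonotope, a method used for Baues problems by Rambau and Santos~\cite{RS} and by Athanasiadis~\cite{Ath}.

\section{Cycles of Zonotopal Flips}\label{zon}

Fix $n\ge d$ and real numbers $t_1<\dots<t_n$, and put $v_i=(1,t_i,\dots,t_i^{d-1})$.

\begin{definition}
The \emph{cyclic zonotope} is $Z(n,d)=\sum_{i}[0,v_i]$. A sign vector $X\in\{-,0,+\}^n$ names the polytope $\sum_{X_i=+}v_i+\sum_{X_i=0}[0,v_i]$, which is called a \emph{tile} if $X$ has at least $d$ zeros. A \emph{tiling} is a face-to-face subdivision of $Z(n,d)$ into tiles, where a common face of two tiles inherits the same sign vector from both. It is \emph{fine} if each tile has exactly $d$ zeros. A tile with $d+1$ zeros has two fine tilings, with $d+1$ tiles each, and a \emph{flip} replaces one of them by the other.
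\end{definition}

Let $T$ be a tiling of $Z(n-1,d)$, not necessarily fine. For tiles $X,Y$ of $T$, write $X\to Y$ if they share a facet across which $v_n$ points from $X$ into $Y$. A set $U$ of tiles is an \emph{upper set} if no arrow leaves it. If $T$ is fine and $U$ is an upper set, translate the tiles of $U$ by $v_n$, and fill the rest of $Z(n,d)$ with prisms $F+[0,v_n]$ over facets $F$ of tiles of $T$. Call the result $E(T,U)$. The following is the usual expansion--contraction bijection; in the reference, $U$ is recorded by the membrane that bounds it.

\begin{fact}[see {\cite[Section 4.2]{DKK}}]
For $n>d$, the map $(T,U)\mapsto E(T,U)$ is a bijection onto the fine tilings of $Z(n,d)$. Its inverse discards the tiles with $X_n=0$, forgets the last sign of the others, and puts those with $X_n=+$ into $U$.
\end{fact}

Accordingly there are two kinds of flips. If the flipped region has last sign $0$, it is $X+[0,v_n]$ for a tile $X$ of $T$, and the flip moves $X$ into or out of $U$. We call this flip \emph{vertical}. Otherwise the flip is \emph{horizontal}: it is a flip of $T$ whose $d+1$ tiles lie all inside or all outside $U$. Conversely, every such change of the pair $(T,U)$ is a flip.

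The next lemma is known (cf.~\cite{Ath,DKK}). We prove it with a lexicographic order of the kind used in~\cite{Ram,Ste}.

\begin{lemma}\label{acyclic}
For any tiling $T$ of $Z(n-1,d)$, the relation $\to$ has no directed cycles.
\end{lemma}

\begin{proof}
Put $\widetilde X_i=(-1)^{\#\{j>i\,:\,X_j=0\}}X_i$. Order the faces $X$ of $T$ by comparing the vectors $\widetilde X$ at the last position where they differ, with $-<0<+$. Let $F$ be a facet of a tile $X$, and let $i$ be the last position where they differ, so that $X_i=0\ne F_i$. Since $F$ has $d-1$ zeros, there is a linear functional $\lambda$ with $\lambda(v_k)=\prod_{j:F_j=0}(t_k-t_j)$ for all $k$. It is constant on $F$, and $\lambda(v_n)>0$. So $v_n$ points out of $X$ across $F$ exactly when $F$ maximizes $\lambda$ on $X$. This means that $F_i$ is the sign of $\lambda(v_i)$, or equivalently $\widetilde F_i=+$, or equivalently $X<F$. Hence $X\to Y$ across $F$ implies $X<F<Y$.
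\end{proof}

Thus every nonempty upper set has a \emph{source}, a tile whose removal leaves an upper set.

\begin{theorem}\label{zonthm}
Form $\mb Z_{n,d}$ from the flip graph of fine tilings of $Z(n,d)$ by attaching
\begin{itemize}
\item a quadrilateral for each pair of flips of a tiling that have no tile in common;
\item a $(2d+4)$-gon along each cycle of that length whose tilings all refine one tiling, which is fine apart from a single copy of $Z(d+2,d)$.
\end{itemize}
The complex $\mb Z_{n,d}$ is simply connected.
\end{theorem}

\begin{proof}
We induct on $n$; the complex $\mb Z_{d,d}$ is a point. For $n>d$ the tilings $E(T,\varnothing)$ span a copy $\mb B$ of $\mb Z_{n-1,d}$. A \emph{descent} from $E(T,U)$ is a path of vertical flips to $E(T,\varnothing)$ that removes one source at a time. Any two descents from $E(T,U)$ are homotopic, by induction on $|U|$, because the flips removing two different sources span a quadrilateral. For an edge $e$, let $\hat e$ be $e$ extended by descents at both ends. Since $\mb B$ is simply connected, it is enough to show that each $\hat e$ is homotopic, with its ends fixed, to a path in $\mb B$. For vertical $e$ this is the uniqueness of descents.

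Suppose $e$ is horizontal and flips $T$ to $T'$ inside a region $C$. Let $T^*$ be the common coarsening of $T$ and $T'$ in which $C$ is one tile. The horizontal edges from $T$ to $T'$ are indexed by the upper sets $U$ of $T^*$; say $e=e_U$. If $U\neq\varnothing$, choose a source $X$ of $U$. If $X\ne C$, then $e_U$ and $e_{U\setminus\{X\}}$ are opposite sides of a quadrilateral. If $X=C$, remove the $d+1$ tiles inside $C$ from $U$ one at a time, both in $T$ and in $T'$. These $2d+2$ flips, together with $e_U$ and $e_{U\setminus\{X\}}$, form a cycle of retilings of $C+[0,v_n]$, which is a copy of $Z(d+2,d)$. In both cases the remaining sides of the 2-cell are beginnings of descents, so $\hat e_U\simeq\hat e_{U\setminus\{X\}}$. Repeating this, we reach $e_\varnothing$, which lies in $\mb B$.
\end{proof}

\section{Plabic Graphs near a Boundary Vertex}\label{plabic}

A \emph{trivalent plabic graph} is a graph embedded in a disk, up to isotopy, with \emph{boundary vertices} $b_0,\dots,b_{n-1}$ of degree one in clockwise order on the boundary circle. Every other vertex is white or black, and either has degree three or is a \emph{lollipop}, that is, a leaf adjacent to a boundary vertex. An edge may join two boundary vertices.

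\begin{definition}
A \emph{strand} is a walk from the boundary to the boundary that turns left at white vertices, right at black vertices, and back at lollipops. We write $x\to y$ for a strand from $b_x$ to $b_y$. The \emph{connectivity} $\pi$ is the permutation $x\mapsto y$, decorated with the colors of the lollipops. The permutation $i\mapsto i+h$ modulo $m$ is denoted by $\pi(m,h)$.
\end{definition}

\begin{definition}[cf. {\cite[Theorem 13.2]{Pos06}}]
A trivalent plabic graph is \emph{reduced} if
\begin{enumerate}[label=(R\arabic*)]
\item every edge not incident to a lollipop carries two distinct strands, one in each direction;
\item no two strands pass through two common edges in the same order.
\end{enumerate}
\end{definition}

From now on, \emph{graph} means reduced trivalent plabic graph. Any two of the three turns at a trivalent vertex share an edge. Therefore a strand that does not visit a lollipop is a simple path, and a common vertex of two strands is an end of a common edge.

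\begin{lemma}\label{parallel}
Let $u\colon x\to y$ and $t\colon j\to l$ be strands of a graph. If $b_x,b_j,b_l,b_y$ are distinct and lie on the circle in this order, clockwise or counterclockwise, then $u$ and $t$ are disjoint.
\end{lemma}

\begin{proof}
Otherwise they have at least two common vertices, which they visit in opposite orders by (R1) and (R2). Let $a$ be the first of these along $u$, and $c$ the last. Following $u$ until $a$ and then $t$ gives a path from $b_x$ to $b_l$. Following $t$ until $c$ and then $u$ gives a path from $b_j$ to $b_y$. The two paths are disjoint although their ends alternate on the circle, which is impossible.
\end{proof}

The moves and their relations are described by a few small graphs, which we call \emph{models}. A model has connectivity $\pi(m,h)$ with $0<h<m$, and its $m$ boundary edges are its \emph{legs}.
\begin{itemize}
\item For $m=3$, the models are a white vertex ($h=1$) and a black vertex ($h=2$).
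\item For $m=4$, there are two models for each $h$: the two trees with two white vertices ($h=1$), the two squares with alternating colors ($h=2$), and the two trees with two black vertices ($h=3$). Exchanging the two is a \emph{white}, \emph{square}, or \emph{black move}, respectively.
\item For $m=5$ and $h=1$, the models are the five white trees, which form a 5-cycle of white moves. For $h=2$, triangulate a pentagon, put a black vertex in each triangle and a white vertex with a leg at each corner, and join each triangle to its corners. Suppress the two vertices of degree two, and split the vertex of degree four in either way. The resulting ten models form a 10-cycle in which white and square moves alternate. Swapping the colors in these two cycles gives the models for $h=4$ and $h=3$.
\end{itemize}
A \emph{patch} of a graph is a copy of a model cut out by a smaller disk. A move may be performed in any patch with four legs, and it \emph{involves} the vertices of that patch.

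\begin{theorem}[Postnikov {\cite[Theorem 13.4]{Pos06}}; see also {\cite[Section 7.4]{FWZ}}]\label{connected}
Moves preserve reducedness and connectivity, and any two graphs with the same connectivity are joined by a sequence of moves.
\end{theorem}

We need three observations about the models.

\begin{lemma}\label{models}
Fix a leg of a model, and let $v$ denote the trivalent vertex on it.
\begin{enumerate}[label=(\alph*)]
\item If $m\le4$, any two strands share an edge (possibly a leg), either in the model itself or, when $m=4$, after the move.
\item If $m=4$, exactly one of the two strands avoiding the fixed leg passes through $v$, and after the move it is the other one.
\item If $m=5$, exactly three moves of the 5-cycle or 10-cycle involve $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $m=3$ is clear. For $m=4$, number the legs clockwise from the fixed leg $0$, and let $s_i$ start at leg $i$. In a white tree, $s_i$ and $s_{i+1}$ share a leg. If $v$ lies on leg $1$, then the middle edge carries $s_1,s_3$ and the third strand at $v$ is $s_1$. If $v$ lies on leg $3$, then the middle edge carries $s_0,s_2$ and the third strand is $s_2$. Black trees are symmetric. In a square, $s_i$ shares a side with $s_{i+1}$ and a leg with $s_{i+2}$, and the third strand at $v$ is $s_1$ or $s_3$ according as $v$ is white or black.

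For (c), count the pairs of a move and a leg whose vertex it involves. Each move of a 5-cycle contributes three pairs. In a 10-cycle, each square move contributes two and each other move contributes one. The total is $15$ in both cases, so by rotational symmetry each leg occurs three times.
\end{proof}

For the rest of this section, assume $\pi(0)\ne0$. Let $\alpha\colon0\to p$ and $\beta\colon q\to0$ be the two strands at $b_0$. We identify strands of different graphs with connectivity $\pi$ by their ends.

\begin{definition}
A \emph{cap} of $G$ is a patch $K$ that has the edge at $b_0$ as a leg, and whose $m$ strands lie on $m$ different strands of $G$. Its \emph{type} is the set of these strands other than $\alpha$ and $\beta$. Cutting $K$ and the edge at $b_0$ out of the disk leaves a plabic graph $G\setminus K$ in a smaller disk, where the other $m-1$ legs end at consecutive boundary vertices in place of $b_0$. It inherits (R1) and (R2) from $G$.
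\end{definition}

\begin{lemma}\label{unique}
A patch $K$ with three or four legs, one of which is the edge at $b_0$, is a cap. Its type $S$ and the connectivity $\pi$ determine the legs by which each strand enters and leaves $K$. In particular, they determine the connectivities of $K$ and of $G\setminus K$.
\end{lemma}

\begin{proof}
By Lemma~\ref{models}(a), any two strands of $K$ share an edge, possibly after a move that keeps $G$ reduced and leaves $G\setminus K$ unchanged. By (R1) they lie on different strands of $G$. By (R2) these strands of $G$ cannot also share an edge on their way to $K$. So the parts of the $m-1$ strands in $S\cup\{\beta\}$ that precede $K$ are disjoint paths in $G\setminus K$. They join their starting points to the $m-1$ consecutive legs, and only one such matching is planar. The same argument applies to the parts of the strands in $S\cup\{\alpha\}$ that follow $K$.
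\end{proof}

Next we find out which types occur. Cut the circle at $b_0$, labeling this point both $0$ and $n$. A strand $x\to y$ is \emph{forward} if $x<y$ or it is a white fixed point, and \emph{backward} if $x>y$ or it is a black fixed point. Its \emph{span} is the closed interval between $x$ and $y$. The strands $\alpha$ and $\beta$ count twice: as forward strands $0\to p$ and $q\to n$, and as backward strands $n\to p$ and $q\to0$. Reflecting the disk and swapping the colors exchanges the two directions.

\begin{definition}
One strand \emph{shields} another if they have the same direction and the span of the first contains the span of the second. A strand other than $\alpha$ and $\beta$ is \emph{exposed} if no strand shields it. This depends only on $\pi$.
\end{definition}

A fixed point $j$ is never exposed. Indeed, the cycle of $\pi$ through $0$ can be read as a walk from $0$ to $n$, or from $n$ to $0$. It avoids $j$, so both a forward and a backward strand jump over $j$.

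\begin{lemma}\label{apex}
If $b_0$ is adjacent to a trivalent vertex $v$, then the third strand at $v$ is exposed.
\end{lemma}

\begin{proof}
Let this strand be $t\colon j\to l$, and by symmetry let $j<l$. If $u\colon x\to y$ shields $t$, then $u$ is disjoint from $t$ by Lemma~\ref{parallel}. So $u$ avoids $v$, is neither $\alpha$ nor $\beta$, and avoids the path that goes from $b_0$ to $v$ and then along $t$ to $b_l$. But $0<x<l<y<n$, so this path separates the ends of $u$, a contradiction.
\end{proof}

Conversely, exposed strands can be gathered next to $b_0$. The proof lays the other strands along the boundary, as in Thurston's standard diagrams~\cite[Section 2]{Thu}, by means of the familiar bridge construction (see~\cite[Section 7.10]{FWZ}).

\begin{lemma}\label{exist}
For any set $S$ of two or three exposed strands, some graph with connectivity $\pi$ has a cap of type $S$.
\end{lemma}

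\begin{proof}
Call the strands outside $S\cup\{\alpha,\beta\}$ \emph{idle}. We induct on $n$, and for fixed $n$ on the length of the shortest span of an idle strand.

Suppose there are no idle strands. Then $\alpha$ and $\beta$ shield nothing, so the forward strands of $S$ match $\{1,\dots,q-1\}$ with $\{p+1,\dots,n-1\}$, and the backward ones match $\{q+1,\dots,n-1\}$ with $\{1,\dots,p-1\}$. Both matchings preserve order, since no strand of $S$ shields another. Hence $\pi=\pi(n,p)$ with $n=|S|+2$, and we take a model.

If $\pi$ has a fixed point, that strand is not exposed, so it is idle. Delete it, apply the induction hypothesis, and put the lollipop back.

In the remaining case let $u\colon x\to y$ be an idle strand with the shortest span, and by symmetry let $x<y$. It shields no strand, so the strand $w\colon x+1\to z$ has $z\notin[x+1,y]$. Define $\pi'$ by exchanging the two starting points, keeping the names:
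\[
u\colon x+1\to y,\qquad w\colon x\to z.
\]
Color $u$ white if it has become a fixed point, and color $w$ black if it has. Every strand keeps its direction. Among strands of one direction, shielding depends only on the order of the starting points and the order of the endpoints. So only the pair $u,w$ is affected, and $u$ still does not shield $w$. Thus $S$ is exposed for $\pi'$. The span of $u$ is shorter, so by induction some graph $G'$ with connectivity $\pi'$ has a cap of type $S$.

Close to the boundary and outside the cap, put a white vertex on the edge at $b_x$ and a black vertex on the edge at $b_{x+1}$, and join them by a \emph{bridge}. If either of the two edges led to a lollipop, erase that leaf and suppress the resulting vertex of degree two. The new plabic graph $G$ has connectivity $\pi$, with $u$ and $w$ crossing the bridge, and it contains the same cap.

It remains to see that $G$ is reduced. The old edges carry the same strands as before, in the same order. The new boundary edges satisfy (R1) because $\pi$ has no fixed points. A boundary edge is first on one of its strands and last on the other, so it cannot take part in a violation of (R2). Finally, if the bridge is not itself a boundary edge, then neither $u$ nor $w$ is a fixed point of $\pi'$. In that case $b_x,b_{x+1},b_y,b_z$ are distinct and in cyclic order, so $u$ and $w$ share no edge of $G'$ by Lemma~\ref{parallel}.
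\end{proof}

\section{Cycles of Plabic Moves}\label{cycles}

The argument sketched for polygons in the introduction now goes through.

\begin{theorem}\label{plabicthm}
Let $\pi$ be any decorated permutation. Form $\mb X_\pi$ from the flip graph of reduced trivalent plabic graphs with connectivity $\pi$ by attaching
\begin{itemize}
\item a quadrilateral for each pair of moves in disjoint patches;
\item a pentagon along the 5-cycle of each patch with connectivity $\pi(5,1)$ or $\pi(5,4)$;
\item a decagon along the 10-cycle of each patch with connectivity $\pi(5,2)$ or $\pi(5,3)$.
\end{itemize}
The complex $\mb X_\pi$ is simply connected.
\end{theorem}

\begin{proof}
By Theorem~\ref{connected}, $\mb X_\pi$ is connected and all its graphs have the same number of trivalent vertices. We induct on this number. If it is zero, there are no moves and $\mb X_\pi$ is a point. Otherwise number the boundary so that $b_0$ is adjacent to a trivalent vertex $v$ in one graph, and hence in all. Call the third strand at $v$ the \emph{apex} of the graph.

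\textbf{Step 1: one apex.} Let $\mb X^t$ consist of the graphs with a given apex $t$, together with the moves and 2-cells among them that do not involve $v$. By Lemma~\ref{unique}, $t$ determines the color of $v$ and the connectivity $\pi_t$ of $G\setminus v$. Every graph with connectivity $\pi_t$ is reached from $G\setminus v$ by moves, which can be performed in $G$. So $\mb X^t$ is a copy of $\mb X_{\pi_t}$, and is simply connected by induction. Choose a base point $G_t\in\mb X^t$ for each apex $t$ that occurs.

\textbf{Step 2: two apexes.} A move $e$ involving $v$ takes place in a cap with four legs, of some type $\{s,t\}$. By Lemma~\ref{models}(b) it changes the apex, say from $s$ to $t$. Extend $e$ inside $\mb X^s$ and $\mb X^t$ to a path from $G_s$ to $G_t$. By Step 1, the homotopy class of this path depends only on $e$.

In fact it depends only on $s$ and $t$. By Lemmas~\ref{unique} and~\ref{models}(b), any other move $e'$ from $\mb X^s$ to $\mb X^t$ is the same move in an identical cap, and the complements of the two caps have the same connectivity. Join these complements by a sequence of moves. Each is disjoint from the cap, so we get a strip of quadrilaterals from $e$ to $e'$, with one side in $\mb X^s$ and the other in $\mb X^t$. Denote the common homotopy class by $g_{st}$. By Lemmas~\ref{apex} and~\ref{exist}, it is defined for any two distinct apexes, and clearly $g_{ts}=g_{st}^{-1}$.

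\textbf{Step 3: three apexes.} Let $r,s,t$ be distinct apexes. They are exposed by Lemma~\ref{apex}, so some graph has a cap of type $\{r,s,t\}$ by Lemma~\ref{exist}. This cap gives a pentagon or a decagon of $\mb X_\pi$. Along its boundary the apex stays in $\{r,s,t\}$, and by Lemma~\ref{models}(c) it changes exactly three times. So the boundary passes once through each of $\mb X^r$, $\mb X^s$, and $\mb X^t$, and therefore
\[
g_{rs}\,g_{st}=g_{rt}.
\]
With the convention $g_{tt}=1$, this holds for all apexes $r,s,t$. Any loop of moves based at $G_{t_0}$ has a class of the form $g_{t_0t_1}g_{t_1t_2}\cdots g_{t_kt_0}$, which equals $g_{t_0t_0}=1$.
\end{proof}

The remaining two flip graphs are quotients of this one, so we record when a quotient stays simply connected.

\begin{lemma}\label{quotient}
Let $f$ be a map between the 1-skeleta of 2-complexes $\mb X$ and $\mb Y$ that sends vertices to vertices, and edges to edges or vertices. Suppose that $f$ is onto, that the preimage of each vertex is connected, and that the boundary of each 2-cell goes to a loop that is contractible in $\mb Y$. If $\mb X$ is simply connected, then so is $\mb Y$.
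\end{lemma}

\begin{proof}
The last hypothesis lets us extend $f$ to $\mb X$. Given a loop of edges in $\mb Y$, lift each edge and join consecutive lifts inside the preimages of vertices. Contract the resulting loop in $\mb X$ and apply $f$.
\end{proof}

A \emph{reduced bipartite plabic graph} is a class of graphs under white and black moves, drawn by contracting the edges between vertices of the same color. Two classes are adjacent if they have representatives that differ by a square move.

\begin{corollary}\label{squarethm}
Form $\mb Y_\pi$ from the flip graph of reduced bipartite plabic graphs with connectivity $\pi$ by attaching
\begin{itemize}
\item a quadrilateral for each pair of square moves in disjoint patches;
\item a pentagon along the five square moves of each patch with connectivity $\pi(5,2)$ or $\pi(5,3)$.
\end{itemize}
The complex $\mb Y_\pi$ is simply connected.
\end{corollary}

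\begin{proof}
Apply Lemma~\ref{quotient} to the map that sends a graph to its class. The pentagons of $\mb X_\pi$ go to points and the decagons go to pentagons. A quadrilateral goes to a quadrilateral, an edge, or a point.
\end{proof}

\section{Cycles of Triple Crossing Diagrams}\label{tcd}

\begin{definition}
Mark points $b_0,b_0',\dots,b_{n-1},b_{n-1}'$ clockwise on the boundary of a disk. A \emph{(minimal) triple crossing diagram} with connectivity $\pi$ is a family of simple oriented arcs from $b_i$ to $b'_{\pi(i)}$, up to isotopy. The arcs may meet only three at a time, with incoming and outgoing rays alternating, and no two arcs may pass through two crossings in the same order. A neighborhood of a bigon face is one of the two diagrams with connectivity $\pi(4,1)$, or one of the two with connectivity $\pi(4,2)$. A \emph{$2\leftrightarrow2$ move} replaces it by the other one.
\end{definition}

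Given a reduced trivalent plabic graph $G$, draw its strands so that they keep to the right along edges, miss each other at black vertices, and form a triple crossing at each trivalent white vertex. A lollipop gives a short arc. Call the picture $D(G)$. We use the standard dictionary between the two kinds of diagrams.

\begin{theorem}[Postnikov {\cite[Section 14]{Pos06}}; see also {\cite[Sections 7.5--7.7]{FWZ}}]\label{dictionary}
Fix a permutation $\pi$ and any coloring of its fixed points. The map $D$ induces a bijection from graphs with connectivity $\pi$, taken up to black moves, to triple crossing diagrams with connectivity $\pi$. Two diagrams differ by a $2\leftrightarrow2$ move exactly when they come from graphs that differ by a white move or a square move.
\end{theorem}

Thurston's conjecture~\cite[Conjecture 21]{Thu} is the following statement.

\begin{theorem}\label{tcdthm}
Let $\pi$ be any permutation. Form $\mb T_\pi$ from the flip graph of triple crossing diagrams with connectivity $\pi$ by attaching
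\begin{itemize}
\item a quadrilateral for each pair of moves in disjoint disks;
\item a pentagon along each 5-cycle in a subdiagram with connectivity $\pi(5,1)$ or $\pi(5,3)$;
\item a decagon along each 10-cycle in a subdiagram with connectivity $\pi(5,2)$.
\end{itemize}
The complex $\mb T_\pi$ is simply connected.
\end{theorem}

\begin{proof}
By Theorem~\ref{dictionary}, $D$ maps the 1-skeleton of $\mb X_\pi$ onto that of $\mb T_\pi$, collapses exactly the black moves, and has connected preimages of vertices. It sends a patch to a subdiagram with the same connectivity. Hence the cycles for $\pi(5,1)$, $\pi(5,2)$, $\pi(5,3)$, and $\pi(5,4)$ go to a pentagon, a decagon, a pentagon, and a point, respectively. A quadrilateral goes to a quadrilateral, an edge, or a point. Now apply Theorem~\ref{plabicthm} and Lemma~\ref{quotient}.
\end{proof}

This completes the proof of Theorem~\ref{main}.

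\section{Open Questions}

\begin{enumerate}[wide, labelindent=0pt, label=\textbf{(\arabic*)}]
\item The three steps in the proof of Theorem~\ref{plabicthm} supply the vertices, edges, and triangles of a simplex on the set of apexes. Can larger caps be used to show that the refinement poset of reduced Grassmannian graphs~\cite{Pos18} is contractible for every connectivity?

\item Balitskiy and Wellman conjecture that cycles of length $4$, $5$, and $8$ suffice for double wiring diagrams~\cite[Section 7]{BW}. Can this be proved by sorting the diagrams according to a crossing next to the boundary?
\end{enumerate}

\end{document}
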